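\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\bdy}{{\partial}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Local Involutions and Geodesic Unknotting Tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams conjectured that every unknotting tunnel of a hyperbolic knot is
isotopic to a geodesic. Each tunnel is obtained from a simpler one by
inserting a rational tangle. We prove that there is a universal
constant $N$ such that, starting from any tunnel of any nontrivial
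knot, all but at most $N$ of these insertions produce a hyperbolic knot
or link whose tunnel is isotopic to a geodesic.
\end{abstract}

\maketitle

\section{Introduction}

An arc $\tau$ with its endpoints on a knot or link $K \subset S^3$ is an
{\em unknotting tunnel} if the exterior of $K \cup \tau$ is a
handlebody. Adams \cite{adams} showed that a tunnel of a hyperbolic
two-component link is isotopic to a geodesic, because an involution of
the link fixes it pointwise, and he conjectured that tunnels of knots
are geodesic as well. The same argument works for the upper and lower
tunnels of two-bridge knots \cite{ar}. Futer \cite{futer} proved that it
works for no other tunnel of a knot.

The strongest general result since then is due to Cooper, Futer, and
Purcell \cite{cfp}. They fix a two-cusped manifold with a tunnel, and
show that the long tunnels created by generic Dehn fillings of it are
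geodesic. Related questions about compression bodies and tunnel systems
are studied in \cite{lp, burton}, and the conjecture is still listed as
such in \cite{elzenaar}.

The tunnels of knots in $S^3$ have a classification of their own. Cho and
McCullough \cite{cm} showed that each is built from the unknot by a
unique sequence of {\em cablings}. A cabling replaces a neighborhood of
one of the two arcs of $K \setminus \tau$ by a rational tangle, so every
tunnel has infinitely many cablings. (See Section \ref{tangles}.) The
cablings of the unknot give the two-bridge tunnels above. Our main result
concerns all the later steps.

\begin{theorem}\label{main}
There is a universal constant $N$ with the following property. Let
$\tau$ be an unknotting tunnel of a nontrivial knot $K \subset S^3$.
Then all but at most $N$ cablings of $K \cup \tau$ produce a hyperbolic
knot or link whose tunnel is isotopic to a geodesic.
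\end{theorem}

This follows from a theorem about arbitrary tangles, which also
recognizes geodesic tunnels from a Heegaard diagram. The terms are
defined in Section \ref{tangles}; a slope is {\em good} if the filling
is hyperbolic and the core arc of the rational tangle is isotopic to a
geodesic.

\begin{theorem}\label{tangle-thm}
There is a universal constant $N$ such that the following hold for every
simple tangle exterior $Q$, with four-holed sphere $S \subset \bdy Q$.
\begin{enumerate}
\item All but at most $N$ slopes on $S$ are good.
\item Let $E$ be a compressing disk for $\bdy Q$ that meets $\bdy S$
minimally. If $\Delta(m,a) \geq N$ for the slope $a$ of every arc of
$\bdy E \cap S$, then $m$ is good.
\end{enumerate}
\end{theorem}

These theorems do not settle Adams' conjecture. They say nothing about
the exceptional cablings, and the constant $N$ comes from a compactness
argument. What they give is a bound that does not depend on the knot, in
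the manner of Hodgson and Kerckhoff's bound for Dehn filling \cite{hk}.
The geodesics produced by the proof have bounded length outside the
cusp, unlike those of \cite{cfp}. The hyperbolicity of most fillings is
not new; see for example \cite{schwu}.

The proof revives Adams' argument on a smaller scale. The involution that
\cite{futer} rules out for the knot does exist on the last rational
tangle, where it is one of the mutation symmetries used by Ruberman
\cite{ruberman}. We build a nearly hyperbolic metric in which this
tangle is symmetric, and then show that the tunnel stays in its isotopy
class when the metric is corrected. Gluing metrics along long product
regions is an idea from \cite{ns, bmns, fsv}, and the correction is
supplied by Hamenst\"adt and J\"ackel \cite{hj}.

\section{Tunnels and Tangles}\label{tangles}

\begin{notation}
Throughout, $S$ is a four-holed sphere, and its boundary curves are
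called {\em meridians}. A {\em slope} is an isotopy class of essential,
non-peripheral simple closed curves on $S$. We identify the
Teichm\"uller space $\TT$ of $S$ with the upper half-plane, and the
slopes with $\mathbb{Q} \cup \{\infty\}$. Then
$\Delta(p/q, r/s) = |ps - qr|$ is half the intersection number. An
essential arc misses exactly one slope, which we call its slope. The
slopes of disjoint arcs satisfy $\Delta \leq 2$.

Changing the marking of $S$ changes these coordinates by
$PSL_2(\mathbb{Z})$. We speak of {\em $\nu$-coordinates} when the slope
$\nu$ is placed at $\infty$. In such coordinates, the distance between
two other slopes is
\begin{equation}\label{twist}
|m - m'|_\nu = \frac{\Delta(m,m')}{\Delta(m,\nu)\,\Delta(m',\nu)} .
\end{equation}
\end{notation}

\begin{define}
A {\em tangle exterior} is a compact, connected, orientable $3$-manifold
$Q$ with $\bdy Q = S \cup P$, where $P$ consists of two annuli and
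possibly some tori. It is {\em simple} if it is irreducible and
atoroidal, $S$ and $P$ are incompressible, and every incompressible
annulus whose boundary misses $\bdy S$ is boundary-parallel.
\end{define}

\begin{define}
The rational tangle exterior $B(m)$ is $S \times I$ with a $2$-handle
attached along the slope $m$. Its {\em core arc} $\tau_m$ is the cocore
of the handle. The {\em filling} of $Q$ along $m$ is
$Q(m) = Q \cup_S B(m)$. The slope $m$ is {\em good} if the interior of
$Q(m)$ is hyperbolic and $\tau_m$ is properly isotopic to a geodesic.
Otherwise it is {\em bad}.
\end{define}

Here is how tunnels fit in. Let $H \subset S^3$ be a genus $2$
handlebody whose exterior $V$ is a handlebody. Choose disjoint,
non-parallel, non-separating meridian disks $D, D'$ of $H$. Then $V$ is
a tangle exterior, with $P$ a neighborhood of $\bdy D \cup \bdy D'$.
Every slope $m$ bounds a disk in $H$, and $V(m)$ is the exterior of a
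knot or link with unknotting tunnel $\tau_m$.

If $H$ is a neighborhood of $K \cup \tau$, we may take $D$ dual to
$\tau$ and $D'$ dual to one of the two arcs of $K \setminus \tau$. The
resulting knots and links, with their tunnels $\tau_m$, are the
{\em cablings} of $K \cup \tau$. Note also that $B(m)$ is itself of the
form $V$, as one sees by writing $S^3$ as a union of two trivial tangles.

\begin{lemma}\label{simple}
Let $V$ be as above.
\begin{enumerate}
\item Every incompressible annulus in $V$ whose boundary misses $\bdy S$
is boundary-parallel.
\item If the core of $H \setminus D$ is a nontrivial knot, then $V$ is
simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be such an annulus. Each curve of $\bdy A$ is a slope or a
meridian, and so bounds a disk in $H$. Suppose the two curves are not
parallel in $\bdy H$. Extend their disks to a system of three disks, dual
to a trivalent spine of $H$. Capping off $A$ gives a sphere that meets
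two different edges of this spine once each, and misses the third. Some
cycle of the spine contains exactly one of those two edges. This is
impossible in $S^3$.

So $\bdy A$ bounds an annulus $A' \subset \bdy H$. The region bounded by
$A \cup A'$ is $\pi_1$-injective in the handlebody $V$, hence a solid
torus. If $A'$ winds $p$ times around it, adding a $2$-handle in $H$
gives a submanifold of $S^3$ with sphere boundary and fundamental group
$\mathbb{Z}/p$. Thus $p = 1$, and $A$ is parallel to $A'$.

For (2), it remains to rule out compressing disks for $S$ and $P$. Such
a disk would combine with a disk in $H$ to form a sphere. The sphere
separates $S^3$, so its curve is a separating slope, and it splits
$H \cup V$ into two genus one Heegaard splittings of $S^3$. The disks $D$
and $D'$ are then the meridians of the two unknotted solid tori, and the
core of $H \setminus D$ is trivial.
\end{proof}

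We will use three consequences of Thurston's hyperbolization theorem for
pared manifolds \cite{morgan}. Let $Q$ be simple.

First, for each $Z \in \TT$ there is a geometrically finite structure
$Q_Z$ on $Q$, with cusps at $P$ and conformal boundary $Z$. For one point
$Y = Y(Q) \in \TT$, the convex core of $Q_Y$ has totally geodesic
boundary.

Second, we may make a slope $\nu$ parabolic as well. The convex core
$Q^\nu$ is then bounded by two totally geodesic thrice-punctured spheres.

Third, by Lemma \ref{simple}(1), there is a similar core $B(m)^\nu$
whenever $\nu \neq m$. It collapses to a single thrice-punctured sphere
if $\Delta(m,\nu) = 1$. The tangle $B(m)$ has an involution that fixes
$\tau_m$ pointwise and preserves every slope. Since Thurston's theorem
holds for the quotient orbifold \cite{bp}, we may take this involution to
be an isometry. Thus $\tau_m$ is a geodesic in $B(m)^\nu$.

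\begin{notation}
Gluing $Q^\nu$ to $B(m)^\nu$ along the thrice-punctured spheres gives a
hyperbolic manifold $X(\nu,m)$ of finite volume. It is the complement in
$Q(m)$ of the curve $\nu \subset S$, and it contains $\tau_m$ as a
geodesic.
\end{notation}

\section{Horoballs and Involutions}

The goal of this section is to show that a tunnel fixed by a local
involution survives a small change of metric.

\begin{define}
The {\em unit horoball} of a parabolic is the horoball on whose boundary
it translates by $1$. The {\em foot} of one horoball on another is the
point of the second that is closest to the first. Distances between feet
are measured along the horosphere.
\end{define}

By the Shimizu--Leutbecher lemma, unit horoballs of a discrete group that
have different centers have disjoint interiors. We record three
elementary facts.

\begin{lemma}\label{chain}
Let $H_1, \ldots, H_k$ be a cyclic sequence of horoballs in which
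consecutive terms have disjoint interiors and are at distance at least
$d \geq 0$. Then for some $i$, the feet of $H_{i-1}$ and $H_{i+1}$ on
$H_i$ are less than $2e^{-d/2}$ apart.
\end{lemma}

\begin{proof}
Let $W_i$ be the half-space of points closer to $H_{i+1}$ than to $H_i$.
Place $H_i$ at height $1$ in upper half-space. Then $\bdy W_{i-1}$ and
$\bdy W_i$ are hemispheres of radius at most $e^{-d/2}$, centered below
the two feet. If the lemma failed, $W_i$ would be a proper subset of
$W_{i-1}$ for every $i$, which is absurd.
\end{proof}

\begin{lemma}\label{inj}
For every $d$ there is an $\epsilon > 0$ as follows. If $x \in \HH^3$ is
within distance $d$ of two unit horoballs, with different centers, of a
torsion-free Kleinian group, then every nontrivial element moves $x$ at
least $\epsilon$.
\end{lemma}

\begin{proof}
At most $n = n(d)$ disjoint horoballs come within $d+1$ of $x$. Suppose
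that $h$ moves $x$ less than $1/n$. For either of the given horoballs,
two of its images under $1, h, \ldots, h^n$ must coincide. So a power of
$h$ fixes its center, and hence so does $h$. An element that fixes two
parabolic fixed points is trivial.
\end{proof}

\begin{lemma}\label{collar}
Lift $Q^\nu$, or the convex core of $Q_Y$, to $\HH^3$. Two boundary
planes are either at distance at least $1/3$, or are tangent at the fixed
point of a boundary curve. In the second case, they cut the unit
horosphere of that curve in parallel lines at least $1/4\pi$ apart.
\end{lemma}

\begin{proof}
Following Basmajian \cite{basmajian}, project the other boundary planes
orthogonally to one of them. The images are disjoint, so they embed,
modulo their stabilizers, in a surface of area at most $4\pi$. A plane at
distance $d > 0$ projects to a disk of radius $\rho$ with
$\sinh \rho \sinh d = 1$, so $\sinh d \geq 1/\sqrt{8}$. A tangent plane
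projects to a horodisk, which must cover a cusp of the surface. If the
two lines are $w$ apart, that cusp has area $1/w$.
\end{proof}

\begin{define}
Let $\tau$ be a geodesic that runs between cusps with distinguished
meridians, in a metric that is hyperbolic near $\tau$ and in those cusps.
For $t \leq 1$, let $U_t$ be the horoball neighborhood of these cusps
whose boundary has meridians of length $t$. We say that $\tau$ is
{\em $r$-isolated} if
\begin{enumerate}
\item $\tau$ meets $U_{1/4}$ only in its two ends, and
\item in the universal cover, each lift of a point of
$\tau \setminus U_{1/8}$ is at distance at least $r$ from all other lifts
of $\tau$.
\end{enumerate}
\end{define}

\begin{lemma}\label{isolated}
There is a universal $r \in (0,1)$ such that $\tau_m$ is $r$-isolated in
every $X(\nu,m)$, and the upper tunnel is $r$-isolated in every
hyperbolic two-bridge link complement. In both cases, the geodesic stays
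within distance $\log 2$ of $U_1$.
\end{lemma}

\begin{proof}
Choose a lift $\ell$ of the geodesic, and let $G$ be generated by the
meridians at its two ends. Thus $G$ is $\pi_1(B(m))$ in the first case,
and the whole link group in the second. If the unit horoballs of these
meridians were more than $\log 4$ apart, their isometric spheres would
show that $G$ is free and has no accidental parabolics (see \cite{ks}).
That is false in both cases. So $\ell$ stays within $\log 2$ of the two
horoballs. All other lifts of $U_{1/4}$ are at least $\log 4$ away from
them, which proves condition (1).

Let $x \in \ell$ project outside $U_{1/8}$. By Lemma \ref{inj}, every
nontrivial element moves $x$ at least some universal $\epsilon$. The
half-turn $\psi$ about $\ell$ inverts both generators of $G$, and so
normalizes $G$. Suppose that $g \in G$ and that $g\ell$ passes within
$r < \epsilon/2$ of $x$. Then $g\psi g^{-1}\psi$ is an element of $G$
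that moves $x$ at most $2r$. It is therefore trivial, and $g\ell = \ell$.

This finishes the two-bridge case. In $X(\nu,m)$, a lift $g\ell$ with
$g \notin G$ is separated from $\ell$ by a lift of $Q^\nu$. If it passes
within $r$ of $x$, then so do two boundary planes of that lift. For $r$
small, Lemma \ref{collar} places $x$ at depth more than $\log 8$ in the
unit horoball of a meridian or of $\nu$. The first contradicts the choice
of $x$. The second is impossible because $x$ is within $\log 2$ of a
different unit horoball.
\end{proof}

\begin{lemma}\label{stable}
For every $r$ there is an $\epsilon > 0$ as follows. Let $\tau \subset M$
be $r$-isolated in a metric $g$, defined on $U_{1/4}$ and on the
$r$-neighborhood of $\tau$. Let $g'$ be a complete hyperbolic metric of
finite volume on $M$ that is $\epsilon$-close to $g$ in $C^1$ on these
sets. Then $\tau$ is isotopic to a geodesic of $g'$.
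\end{lemma}

\begin{proof}
In the metric $g'$, the curvature of $\tau$ is $O(\epsilon)$. A complete
curve in $\HH^3$ with curvature $O(\epsilon)$ is $O(\epsilon)$-close in
$C^1$ to a geodesic. So the $g'$-geodesic homotopic to $\tau$ has the
form $\ell = \exp(s)$, where $s$ is a $g$-normal field along $\tau$ whose
$C^1$ norm is $O(\epsilon)$.

Consider the curves $\exp(ts)$ for $0 \leq t \leq 1$. If $\epsilon$ is
small, each crosses $\bdy U_{1/6}$ exactly twice, transversely, by
condition (1). Its part outside $U_{1/6}$ is embedded, by condition (2).
Hence the parts of $\tau$ and $\ell$ outside $U_{1/6}$ are properly
isotopic.

Inside $U_{1/6}$, the geodesic $\ell$ consists of two rays transverse to
the horospherical tori of $g$. These rays are embedded and disjoint,
because $U_{1/6}$ lies in an embedded horoball neighborhood for $g'$, in
which they are vertical. A level-preserving isotopy makes them vertical
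for $g$. So $\ell$ is embedded and isotopic to $\tau$.
\end{proof}

\section{Twisting}

We now show that a bad slope cannot twist much around any other slope.
The tool is the following version of the Dehn filling theorem. It is
Theorem 4 of \cite{hj} for a single cusp; bilipschitz versions go back to
\cite{hk, bb}. The {\em normalized length} of a curve on a Euclidean
torus is its length divided by the square root of the area.

\begin{theorem}\cite{hj}\label{filling}
Fix a Margulis constant $\mu \leq 1/10$. For every $\epsilon > 0$ there
is an $L$ as follows. Let $X$ be a hyperbolic $3$-manifold of finite
volume, and $C$ a cusp of its $\mu$-thin part. If a slope on $\bdy C$ has
normalized length at least $L$, then the Dehn filling along it has a
hyperbolic metric that is $\epsilon$-close in $C^2$ to the metric of $X$
on $X \setminus C$.
\end{theorem}

\begin{proposition}\label{twisting}
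There is a universal $\kappa_0$ as follows. For every simple $Q$ and
every slope $\nu$, there is a point $t_\nu \in \mathbb{R}$ such that, in
$\nu$-coordinates, every bad slope $m \neq \nu$ satisfies
$|m - t_\nu| \leq \kappa_0$.
\end{proposition}

\begin{proof}
Work in $\nu$-coordinates. The curve $\nu$ cuts $S$ into two pairs of
pants. Each contains one essential arc from $\nu$ to itself, which we
call its {\em altitude}. In a totally geodesic thrice-punctured sphere,
the two ends of an altitude are antipodal on the horocycle. A curve of
integer slope $k$ consists of the two altitudes and two crossings of
$\nu$. A curve of slope in $[k,k+1]$ consists of copies of the altitudes,
joined by crossings like those of $k$ and of $k+1$.

Identify the unit horosphere of $\nu$ in $X(\nu,m)$ with $\mathbb{C}$, so
that $\nu$ translates by $1$. Push a crossing of the slope $k$ into
$Q^\nu$, and let $u_k \in \mathbb{C}$ be the difference between the
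points where the two adjacent geodesic altitudes meet the horosphere.
Define $v_k$ in the same way by pushing into $B(m)^\nu$. Passing from $k$
to $k+1$ is a half twist about $\nu$. So, with a suitable orientation,
$$u_k = u_0 + k/2, \qquad v_k = v_0 + k/2 .$$
The number $u_0$ depends only on $Q$ and $\nu$. Set
$t_\nu = -2\,\mathrm{Re}\, u_0$.

The curve $m$ is trivial in $B(m)$. So it lifts to a cyclic sequence of
unit horoballs of $\nu$, joined by altitudes. By Lemma \ref{chain},
$|v_k| < 2$ for some $k$ with $|k - m| \leq 1$. Hence
$|v_0 + m/2| \leq 5/2$.

The filling of $X(\nu,m)$ that gives $Q(m)$ is along the curve that
crosses $\nu$ on one side of $S$ and returns on the other. Its
translation is $z = u_k - v_k = u_0 - v_0$. The cusp lattice is generated
by $1$ and $z$, so the square of the normalized length is
$$\frac{|z|^2}{|\mathrm{Im}\, z|} \;\geq\; 2\,|\mathrm{Re}\, z|
\;\geq\; |m - t_\nu| - 5 .$$

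Take $r$ from Lemma \ref{isolated}, then $\epsilon$ from Lemma
\ref{stable}, then $L$ from Theorem \ref{filling}. The thin cusp $C$ of
$\nu$ is at distance more than $2$ from $U_1$, so it misses $U_{1/4}$ and
the $r$-neighborhood of $\tau_m$. Therefore $m$ is good whenever
$|m - t_\nu| > \kappa_0 = L^2 + 5$.
\end{proof}

For part (2) of Theorem \ref{tangle-thm}, we also need to locate $t_\nu$
and $Y$ in terms of a disk.

\begin{lemma}\label{disk}
There are universal constants $\kappa_1, h > 0$ as follows. Let $Q$ be
simple, let $E$ be a compressing disk for $\bdy Q$ that meets $\bdy S$
minimally, and let $\mathcal{A}$ be the set of slopes of the arcs of
$\bdy E \cap S$.
\begin{enumerate}
\item If $\nu \notin \mathcal{A}$, then $|a - t_\nu| \leq \kappa_1$ in
$\nu$-coordinates for all $a \in \mathcal{A}$.
\item For some $a \in \mathcal{A}$, the point $Y(Q)$ has height at least
$h$ in $a$-coordinates.
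\end{enumerate}
\end{lemma}

\begin{proof}
For (1), make $\bdy E$ meet $\nu$ minimally, and lift it to the universal
cover of $Q^\nu$. It passes through a cyclic sequence of unit horoballs,
belonging to $\nu$ and to the meridians. Consecutive horoballs are joined
by geodesics in the boundary planes. Since every arc crosses $\nu$, no
two meridional horoballs are consecutive. Where an arc of slope $a$
crosses $\nu$, the two feet are at least $|a - t_\nu|/2 - O(1)$ apart, as
in the previous proof.

Now delete the meridional horoballs. Suppose that $H, H', H''$ are
consecutive and $H'$ is meridional. Then $H'$ is at distance $\log 4$
from each of the others. Also $H'' \neq H$, because the two connecting
geodesics lie in different boundary planes. Placing $H$ at height $1$, we
find that the centers of $H'$ and $H''$ are at most $1$ apart. So the
deletion moves each foot by at most $1$. Lemma \ref{chain} now bounds
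$|a - t_\nu|$ for some $a \in \mathcal{A}$. By \eqref{twist}, the other
slopes in $\mathcal{A}$ are within $2$ of this one.

For (2), lift $\bdy E$ to the universal cover of the convex core of
$Q_Y$. This gives a cyclic sequence of meridional unit horoballs. By
Lemma \ref{collar}, the two feet on each are at least $1/4\pi$ apart. By
Lemma \ref{chain}, some two consecutive horoballs are at distance less
than $2 \log 8\pi$. The slope $a$ of the arc that joins them then has
bounded hyperbolic length in $Y$, and hence bounded extremal length.
\end{proof}

\section{Long Product Regions}

When there is little twisting, there may be no short curve to drill.
Instead we will glue $Q_Z$ to a two-bridge link complement. Three known
theorems are needed.

The cover of $Q_Z$ corresponding to $\pi_1(S)$ is quasifuchsian. Its top
conformal boundary is $Z$. Its bottom one, viewed as a point of $\TT$, is
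the image $\sigma(Z)$ of the {\em skinning map}. The point $Y$ is fixed
by $\sigma$.

\begin{theorem}\cite{mcmullen, cds}\label{skinning}
The skinning map of a simple $Q$ is $1$-Lipschitz. For each subset of
$\TT$ with compact image in moduli space there is a $c < 1$, independent
of $Q$, such that $\| d\sigma \| \leq c$ on that subset.
\end{theorem}

\begin{theorem}\cite{minsky}\label{elc}
Let $\zeta_-, \zeta_+$ be distinct irrational points of $\bdy \TT$. Up to
marked isometry, there is a unique doubly degenerate hyperbolic manifold
$M_\infty \cong \mathrm{int}(S) \times \mathbb{R}$ with these ending
laminations. If $Z_n^\pm \to \zeta_\pm$, the quasifuchsian groups with
bottom $Z_n^-$ and top $Z_n^+$ converge algebraically to
$\pi_1(M_\infty)$, with $\zeta_+$ at the top.
\end{theorem}

Minsky states this for punctured torus groups. These are commensurable
with four-punctured sphere groups \cite[Chapter 2]{aswy}.

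\begin{theorem}\cite{hj}\label{stability}
Let $(M_n, g_n, x_n)$ be complete, orientable Riemannian $3$-manifolds of
finite volume that converge smoothly to a non-elementary hyperbolic
manifold. Suppose that $g_n$ is hyperbolic outside a ball of fixed radius
about $x_n$. Then for large $n$ there are hyperbolic metrics $g_n'$ on
$M_n$ with $\| g_n' - g_n \|_{C^2} \to 0$.
\end{theorem}

This is a special case of \cite[Theorem 2]{hj}, with $\delta = 1/2$,
$b = 3/2$, and $\eta = 3$. The weighted hypotheses of that theorem hold
because the curvature error tends smoothly to zero and is supported in a
set of bounded volume, at bounded distance from the thick part. No bound
on the volume of $M_n$ is required.

\begin{notation}
Let $(m',m)$ be the geodesic of $\TT$ that joins two slopes. Its
{\em midpoint} is the point at height $1/\Delta(m,m')$ in
$m'$-coordinates. This notion is symmetric in $m$ and $m'$.
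\end{notation}

\begin{proposition}\label{product}
For every $\kappa \geq 1$ there is a $\Delta_0$ as follows. Let $Q$ be
simple, and let $m, m'$ be slopes such that
\begin{enumerate}
\item $\Delta(m,m') \geq \Delta_0$,
\item $|m - m'|_\nu \leq \kappa$ for every slope $\nu \neq m, m'$, and
\item the point of $(m',m)$ closest to $Y(Q)$ is the midpoint or lies
between the midpoint and $m'$.
\end{enumerate}
Then $m$ is good.
\end{proposition}

The rest of this section proves the proposition. Suppose that
$Q_n, m_n, m_n'$ satisfy (2) and (3), that
$\Delta(m_n,m_n') \to \infty$, and that every $m_n$ is bad. We pass to
subsequences freely.

Let $\KK \subset \TT$ be the set of points whose height is at most
$\kappa$ in $\nu$-coordinates for every $\nu$. It has compact image in
moduli space. By (2), the geodesic $(m_n',m_n)$ meets $\KK$ in a segment
$I_n$, centered at the midpoint, whose length tends to infinity. Let
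$Z_n$ be the endpoint of $I_n$ on the side of $m_n$. Write
$Y_n = Y(Q_n)$, and let $\sigma_n$ be the skinning map of $Q_n$.

\begin{claim}\label{outer}
After changing markings, the geodesics $(m_n',m_n)$ converge to a
geodesic $(\zeta_-,\zeta_+)$ with irrational endpoints. Furthermore,
$Z_n \to \zeta_+$ and $\sigma_n(Z_n) \to \zeta_-$.
\end{claim}

\begin{proof}
By (3), the geodesic from $Y_n$ to $Z_n$ ends with a segment of length
$T_n \to \infty$ that stays within distance $1$ of $I_n$. Since
$\sigma_n$ fixes $Y_n$, Theorem \ref{skinning} gives a fixed $c < 1$ with
$$d(Y_n, \sigma_n(Z_n)) \leq d(Y_n, Z_n) - (1-c)T_n .$$
So the Gromov product of $Y_n$ and $\sigma_n(Z_n)$, based at $Z_n$, is at
least $(1-c)T_n$. Hence the geodesic from $Z_n$ to $\sigma_n(Z_n)$ stays
a bounded distance from $I_n$ for a length of at least $(1-c)T_n$.

Let $O_n \in I_n$ be the point at distance $(1-c)T_n/2$ from $Z_n$, and
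change markings so that the $O_n$ lie in a compact set. The stated limits
follow. The limiting geodesic lies in $\KK$, so its endpoints are
irrational.
\end{proof}

Let $M_\infty$ be the manifold of Theorem \ref{elc}. Then the surface
subgroups of $(Q_n)_{Z_n}$ converge algebraically to $\pi_1(M_\infty)$.
We next prove the same for the two-bridge link complements
$$L_n = B(m_n') \cup_S B(m_n),$$
which are hyperbolic for large $n$.

\begin{claim}\label{inner}
The holonomies $\rho_n \colon \pi_1(S) \to \pi_1(L_n)$ converge
algebraically to the holonomy of $M_\infty$.
\end{claim}

\begin{proof}
Let $\ldots, t_{-1}, t_0, t_1, \ldots$ be the Farey triangles crossed by
$(m_n',m_n)$, numbered toward $m_n$, with $O_n \in t_0$. We use the
Sakuma--Weeks triangulation of $L_n$ \cite{sw}, which is realized by
hyperbolic ideal tetrahedra \cite[Appendix]{gf}. It is a stack of pleated
copies $S_i$ of $S$, one for each $t_i$ except the first and last. The
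edges of $S_i$ have the three slopes of $t_i$, and consecutive surfaces
cobound two tetrahedra. The bottom and top of the stack are folded shut
to form $B(m_n')$ and $B(m_n)$, and the core arcs of these tangles are
edges. By (2), each edge lies in boundedly many of the $S_i$.

The representation $\rho_n$ is described by a Markoff map $\phi_n$ from
the slopes to $\mathbb{C}$ \cite[Chapter 2]{aswy}. Its values on each
Farey triangle satisfy $x^2 + y^2 + z^2 = xyz$, and it vanishes at $m_n$
and $m_n'$. An edge of slope $a$ has length $2 \log |\phi_n(a)| \geq 0$
between the unit horoballs at its ends.

Bowditch \cite[Theorem 1]{bowditch} shows that the slopes with
$|\phi_n| \leq 2$ span a connected subgraph of the Farey graph. So every
Farey edge crossed by $(m_n',m_n)$ has an endpoint $\nu$ in this
subgraph. In $\nu$-coordinates, the other endpoint is an integer $k$
within $\kappa$ of $m_n'$. By connectivity, some integer $j$ within $1$
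of $m_n'$ is also in the subgraph. The Markoff equation bounds
$\phi_n(i \pm 1)$ in terms of $\phi_n(i)$ and $\phi_n(\nu)$, so
$|\phi_n(k)|$ is bounded in terms of $\kappa$. Thus all edges of the
triangulation have uniformly bounded length between unit horoballs. In
particular, the $\rho_n$ converge to a representation $\rho_\infty$.

Let $x_n$ be the midpoint of an edge of $S_0$. We assert:

\smallskip
\noindent $(*)$ {\em For every $R$ there is an $i$ such that, for large
$n$, the ball of radius $R$ about $x_n$ lies between $S_{-i}$ and $S_i$.}
\smallskip

Indeed, if the ball meets $S_i$, then it meets every $S_j$ with $j$
between $0$ and $i$. Since edge lengths are bounded, each such $S_j$ has
an edge whose two unit horoballs lift to within a bounded distance of a
fixed lift of $x_n$. Only boundedly many disjoint horoballs come that
close. So there are boundedly many such edges, and $|i|$ is bounded.

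By Lemma \ref{inj}, the injectivity radius at $x_n$ is bounded below. So
$\rho_\infty$ has discrete image, and if $\rho_\infty(w) = 1$ then
$\rho_n(w) = 1$ for large $n$. In that case a loop of bounded length on
$S_0$ representing $w$ bounds a disk of bounded diameter. By $(*)$, the
disk lies in a product region $S \times I$, so $w = 1$. Hence
$\rho_\infty$ is faithful.

The slopes of $t_i$ have bounded length under $\rho_\infty$, and they
converge to $\zeta_\pm$ as $i \to \pm\infty$. So $\zeta_\pm$ are the
ending laminations of $\rho_\infty$, and Theorem \ref{elc} identifies the
limit.
\end{proof}

\begin{claim}\label{geometric}
Both $(Q_n)_{Z_n}$ and $L_n$ converge geometrically to $M_\infty$.
\end{claim}

\begin{proof}
Each geometric limit is covered by $M_\infty$. It has infinite volume,
because the approximating volumes are infinite or tend to infinity
\cite[Appendix]{gf}. By the covering theorem of Thurston and Canary
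\cite{canary}, the cover is finite.

If the cover is nontrivial, the limit is an $I$-bundle over a surface $F$
that is properly covered by $S$ (see \cite[Chapter 10]{hempel}). Then
$\chi(F) = -1$, and $F$ is a thrice-punctured sphere or a twice-punctured
projective plane. The first is impossible, since $M_\infty$ is not
Fuchsian. In the second case, a copy of $F$ with meridional boundary
embeds in the approximating manifolds for large $n$. For $L_n$, capping
it off would embed a projective plane in $S^3$. For $Q_n$, the subgroup
$\pi_1(S)$ would have index two in a larger subgroup, which cannot happen
when $Q_n$ is simple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Choose a product region $W = \mathrm{int}(S) \times [-1,1]$ in $M_\infty$
that meets the unit horoballs of the meridians in four vertical strips,
with the $\zeta_+$ end above it. By Claim \ref{geometric}, larger and
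larger compact subsets of $M_\infty$ have marked embeddings $f_n$ into
$(Q_n)_{Z_n}$ and $h_n$ into $L_n$ that converge smoothly to isometries.

On each strip, these maps are close to isometries that conjugate the
meridian of $M_\infty$ to the corresponding meridian of the target.
Interpolate between the two in $U_{1/2} \setminus U_{1/4}$. We obtain
proper embeddings of $W$, still called $f_n$ and $h_n$, that converge
smoothly to isometries and are exact isometries on $W \cap U_{1/4}$.

We check where these copies of $W$ lie. The levels of $f_n(W)$ are
properly homotopic to $S \subset \bdy Q_n$, hence parallel to it
\cite{waldhausen}. By Claim \ref{outer} and Theorem \ref{elc}, the top of
$f_n(W)$ faces the flaring end. So the part below it is a copy of $Q_n$
of finite volume.

By $(*)$, the levels of $h_n(W)$ lie in a product region of the stack,
and so are parallel to $S_0$. The surfaces $S_i$ with $i$ large and
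positive carry bounded curves close to $\zeta_+$, and therefore lie above
$h_n(W)$. So the part of $L_n$ above $h_n(W)$ is a copy of $B(m_n)$. It
contains its core arc $\tau_{m_n}$ as a geodesic edge, far from the base
point.

Take $f_n(W)$ and everything below it, together with $h_n(W)$ and
everything above it, and identify the two copies of $W$. The result $M_n$
is the interior of $Q_n(m_n)$. Interpolating between the two metrics
across $W$ gives a complete metric $g_n$ of finite volume on $M_n$. It is
hyperbolic except on the compact set $W \setminus \mathrm{int}\,U_{1/4}$.
With base point in that set, $(M_n,g_n)$ converges smoothly to
$M_\infty$.

By Theorem \ref{stability}, there are hyperbolic metrics $g_n'$ on $M_n$
whose $C^2$ distance from $g_n$ tends to zero. The arc $\tau_{m_n}$ is
$r$-isolated in $L_n$ by Lemma \ref{isolated}. It is also $r$-isolated in
$(M_n,g_n)$, since its part outside $U_{1/8}$ is far from $W$ by $(*)$.
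Lemma \ref{stable} now shows that $m_n$ is good for large $n$, a
contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{tangle-thm}}

Let $Q$ be simple. Set $\kappa = 2\kappa_0 + \kappa_1 + 1$, and let
$\Delta_0$ be the constant that Proposition \ref{product} assigns to
$\kappa$. The two parts of Theorem \ref{tangle-thm} are the following two
claims.

\begin{claim}\label{count}
The number of bad slopes is at most $1 + (2\kappa_0 + 1)\Delta_0^2$.
\end{claim}

\begin{proof}
Let $m$ and $m'$ be distinct bad slopes. For every other slope $\nu$,
Proposition \ref{twisting} puts both within $\kappa_0$ of $t_\nu$, so
$|m - m'|_\nu \leq \kappa$. After interchanging $m$ and $m'$ if
necessary, hypothesis (3) of Proposition \ref{product} holds as well.
Since $m$ is bad, we conclude that $\Delta(m,m') < \Delta_0$.

Now fix one bad slope $m$, and use $m$-coordinates. All other bad slopes
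have denominator less than $\Delta_0$, and they lie within $\kappa_0$ of
$t_m$. The bound follows.
\end{proof}

\begin{claim}
Let $E$ and $\mathcal{A}$ be as in Lemma \ref{disk}. If $m$ is bad, then
$\Delta(m,a)$ is universally bounded for some $a \in \mathcal{A}$.
\end{claim}

\begin{proof}
We may assume that $m \notin \mathcal{A}$. Choose $m' \in \mathcal{A}$ to
minimize $\Delta(m,m')$, and let $\nu \neq m, m'$. If
$\nu \in \mathcal{A}$, then $|m - m'|_\nu \leq 1$ by \eqref{twist} and
minimality. If $\nu \notin \mathcal{A}$, then
$|m - m'|_\nu \leq \kappa_0 + \kappa_1$ by Proposition \ref{twisting} and
Lemma \ref{disk}(1). So hypothesis (2) of Proposition \ref{product}
holds.

In $m'$-coordinates, $(m',m)$ is the vertical line over $m$, and its
closest point to $Y$ has height $|Y - m|$. Take $a \in \mathcal{A}$ from
Lemma \ref{disk}(2). If $a = m'$, then $|Y - m| \geq h$. Otherwise $Y$
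lies in a disk of diameter at most $1/h$, tangent to the real axis at
$a$. Since $\Delta(a,m') \leq 2$, minimality and \eqref{twist} give
$|a - m| \geq 1/2$. In both cases $|Y - m|$ is at least a universal
constant $h' > 0$.

If $\Delta(m,m') \geq 1/h'$, hypothesis (3) therefore holds. As $m$ is
bad, Proposition \ref{product} gives
$\Delta(m,m') < \max(\Delta_0, 1/h')$.
\end{proof}

Finally, let $\tau$ be a tunnel of a nontrivial knot $K$. The cablings of
$K \cup \tau$ are the fillings of two tangle exteriors, one for each arc
of $K \setminus \tau$. Both are simple, by Lemma \ref{simple}(2). By
Claim \ref{count}, each has a universally bounded number of bad slopes.
This proves Theorem \ref{main}. \qed

\end{document}
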